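\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Av}{{\rm Av}}
\newcommand{\DY}{{\rm DY}}
\begin{document}

\title{THRESHOLD RESUMMATION BEYOND NEXT-TO-LEADING POWER\\ FOR GAUGINO-PAIR HADROPRODUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the leading threshold logarithms by which gaugino-pair production differs from a rescaled Drell--Yan process. They are of order $\alpha_s^n\ln^{2n-2}(1-z)$ and start at next-to-next-to-leading power. We obtain them to all orders in $\alpha_s$ and at every power of $1-z$, with exact squark and gaugino masses, for the invariant-mass distribution and for all moments of $p_T^2$. The Sudakov factor is accompanied by a Bessel function in the quark--antiquark channel and by a confluent hypergeometric function in the quark--gluon channel. The Bessel function is checked against a known three-loop form factor.
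\end{abstract}

\section{Introduction}

Charginos and neutralinos are central targets of supersymmetry searches at the LHC, and limits on their masses depend on accurate pair-production cross sections. These are known at next-to-leading order (NLO)~\cite{NLO}. Threshold and transverse-momentum logarithms were resummed at next-to-leading logarithmic accuracy in Refs.~\cite{Debove,DFK}. The threshold prediction has since reached next-to-next-to-leading logarithmic accuracy, matched to approximate NNLO~\cite{FK}. These calculations control the leading power in $1-z$, where $z=M^2/\hat s$ and $M$ is the mass of the pair.

At next-to-leading power, the leading logarithms are known for colour-singlet production~\cite{NLP} and for the quark--gluon channel of the Drell--Yan (DY) process~\cite{LAV,BVW}, and such corrections have been studied for sleptons~\cite{slepton}. At this power the radiation is still fixed by the non-radiative amplitude~\cite{DelDuca}. One power further it is not, because the soft parton resolves the exchanged squark. Such non-universal emissions were recently classified at tree level~\cite{BSS}, but we know of no resummation of them. For DY itself, results at all powers have been conjectured from the single-logarithmic behaviour of the physical evolution kernel~\cite{MV}.

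In this paper we resum the highest non-universal logarithms at all powers. We use the cancellation of poles between momentum regions, an idea from Refs.~\cite{Vogt,LAV,Beneke}. On its own it leaves one unknown per loop order. We fix that unknown with a two-particle unitarity cut, written as in Ref.~\cite{cut}. The amplitude then splits into an inverse-soft term~\cite{IS}, which exponentiates, and a remainder, which does not. Bessel and hypergeometric double logarithms are familiar from soft-fermion exchange in mass-suppressed amplitudes~\cite{fermion}. Here they arise from gluon exchange.

\section{Resummation formalism}

We take massless quarks, unmixed squarks heavier than the gauginos, and a massive gluino. We set $a=\alpha_s(M)/4\pi$, $d=4-2\eps$ and $\mu_R=\mu_F=M$. Formulas are written for one quark flavour pair and chirality, and the contributions of several are to be added.

The $\overline{\rm MS}$ coefficient functions are defined by $d\hat\sigma_{ij}/dM^2=\sigma_0\Delta_{ij}(z)/\hat s$, with $\Delta_{q\bar q}=\delta(1-z)+O(a)$. Events may carry a polynomial weight $f(\eta)$, where $\eta=p_T^2/M^2$ and $p_T$ is the transverse momentum of the pair. The choice $f=1$ gives the $M$-distribution. We write $\Delta^\DY_{ij}$ for a vector current coupled to the same quarks. The ratio $r=1+O(a)$ of the angle-integrated virtual corrections of the two processes is finite.

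\subsection{Resummed cross section}

Let the quark, antiquark and gluon have incoming momenta $p_1$, $p_2$ and $k$, with $p_i=\lambda_i\lt_i$ and $s_{ij}=\la ij\ra[ji]$. The gauginos have outgoing momenta $p_3$ and $p_4$. The Born amplitude $B$ has little-group weight one in $\lambda_1$ and in $\lt_2$. At fixed $p_3+p_4$, momentum conservation determines the $\lt$'s from the $\lambda$'s and vice versa. This turns $B$ into a function $b(\lambda_1,\lambda_2)$ or $\bar b(\lt_1,\lt_2)$.

Let $A_0^\pm$ be the three-parton tree amplitude for gluon helicity $\pm$, without colour and strong coupling. We split it as $A_0=S+R$, where $S=S_g$ for a soft gluon and $S=S_q$ for a soft quark:
\begin{align}
S_g^+&=\frac{\la12\ra\,b(\lambda_1,\lambda_2)}{\la1k\ra\la k2\ra}, &
S_g^-&=\frac{[21]\,\bar b(\lt_1,\lt_2)}{[2k][k1]},\nonumber\\
S_q^+&=\frac{\la12\ra^2\,b(\lambda_k,\lambda_2)}{\la1k\ra\la k2\ra^2}, &
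S_q^-&=\frac{\bar b(\lt_k,\lt_2)}{[k1]}.\label{S}
\end{align}
In each limit $S$ has the same collinear poles as $A_0$. The remainder $R$ is therefore a power series in the soft spinors.

Let $\Av$ denote the sum over gaugino spins and the integral over their directions in the pair rest frame, normalised to $\Av|B|^2=1$. We define
\begin{gather}
\rho_0=\sum_\pm\Av|S^\pm|^2,\qquad
\rho_1=\sum_\pm2\,{\rm Re}\,\Av(S^{\pm*}R^\pm),\qquad
\rho_2=\sum_\pm\Av|R^\pm|^2,\nonumber\\
\delta_i(z)=2TM^2(1-z)\int_0^1dv\,f(\eta)\,(\rho_i-\rho_i^\DY).\label{delta}
\end{gather}
Here the soft parton is crossed to the final state. Its invariants with the beams are $-\hat s(1-z)v$ and $-\hat s(1-z)(1-v)$, so that $\eta=(1-z)^2v(1-v)/z$. The colour factor is $T=C_F$ in the $q\bar q$ channel and $T=T_F$ in the $g\bar q$ channel. The $qg$ channel follows by charge conjugation.

With $\ell=\ln(1-z)$, $C_q=C_{\bar q}=C_F$ and $C_g=C_A$, our main result is
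\begin{equation}
\boxed{\;\Delta_{ij}-r\Delta_{ij}^\DY=a\,e^{[6(C_i+C_j)-4C_F]\,a\ell^2}
\Big[\delta_0+\delta_1\Phi(a\ell^2)+\delta_2\Phi(a\ell^2)^2\Big]\;}\label{main}
\end{equation}
up to terms $a^n\ell^m$ with $m\le2n-3$, at every power of $1-z$. The function $\Phi$ is
\begin{equation}
\Phi(\xi)=\sum_{n\ge0}\frac{\xi^n}{(n!)^2}\prod_{m=1}^n\big[C_A+m(\gamma-C_A)\big],\label{Phi}
\end{equation}
with $\gamma=C_A$ for a soft gluon and $\gamma=2C_F-C_A$ for a soft quark. In closed form,
\begin{equation}
\Phi_g=I_0\big(2\sqrt{C_A\xi}\big),\qquad
\Phi_q={}_1F_1\Big(\frac{2C_F-C_A}{2(C_F-C_A)};1;2(C_F-C_A)\xi\Big).
\end{equation}
In all other partonic channels the difference has no term with $m\ge2n-2$. If $f(0)=0$, the DY terms may be dropped from Eqs.~\eqref{delta} and \eqref{main}. The formula then gives the leading logarithms of the $p_T^2$-moments themselves.

\subsection{Pole counting}

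We assign the \emph{weight} $i+j-2n$ to a term $a^n\eps^{-i}L^j$, where $L$ is any large logarithm. The sign $\simeq$ means equality at the highest weight. We set
\begin{equation}
x=a/\eps^2,\qquad y=(M^2/s_{1k})^\eps,\qquad \bar y=(M^2/s_{s2})^\eps,
\end{equation}
where $s_{s2}$ is the invariant of the soft parton with the antiquark. Phases $e^{i\pi\eps}$ and $O(\eps)$ terms from the spin algebra affect only lower weights.

Besides unitarity, the derivation relies on three standard all-order properties of perturbative QCD.
\begin{enumerate}
\item[(i)] \emph{Expansion by regions}~\cite{regions,LAV}. At each order of the soft expansion, a loop of the three-parton amplitude is hard, collinear to one of the two energetic partons, or soft. It scales as $1$, $y$, $\bar y$ or $y\bar y$, respectively. At each power of the Mellin variable $N$, the $a^n$ term of the unfactorised cross section $W_{ij}$ is a sum of terms $N^{m\eps}$. Either $m=0$, for purely virtual graphs, or $2\le m\le2n$. The value $m=2$ arises only from one real parton with all loops hard.
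\item[(ii)] \emph{Infrared factorisation}~\cite{IR}. The amplitude is a finite function times a factor of weight at most zero. At weight zero, the logarithm of this factor is the pole part of $\ln U$, where
\begin{equation}
U=\exp\big[-x(2C_F-\gamma+C_Ay+\gamma\bar y)\big]
\end{equation}
is the product of the three colour dipoles.
\item[(iii)] \emph{Mass factorisation}~\cite{LAV}. We have $W_{ij}=\Delta_{kl}Z_{ki}Z_{lj}$ with $\Delta_{kl}$ finite. Up to negative weights, $Z_{ij}=\delta_{ij}\exp(4aC_i\ln N/\eps)$. This also holds with the weight $f$, since collinear initial-state splittings leave $M$ and $p_T$ unchanged.
\end{enumerate}

We shall use one elementary fact twice. Let $P$ be a polynomial in variables $e^{\eps L_1},e^{\eps L_2},\dots$ with $\eps$-independent coefficients. All terms in the expansion of $\eps^{-p}P$ have the same weight. They are free of poles if and only if $P$ vanishes to order $p$ where all its variables equal one.

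\subsection{Radiative amplitudes}

By (i), the $n$-loop term of $A/U$ is a polynomial of degree at most $n$ in each of $y$ and $\bar y$. By (ii) and induction on $n$, its terms of non-negative weight have no poles. A nonzero polynomial of these degrees cannot vanish at $y=\bar y=1$ to an order above $2n$. It vanishes to order $2n$ only if it is a multiple of $(1-y)^n(1-\bar y)^n$.

Hence $A/U$ is, at highest weight, a power series in $\xi=x(1-y)(1-\bar y)$. Writing this series as $e^{-\gamma\xi}G(\xi)$ gives
\begin{equation}
A\simeq\exp\big[-x\big(2C_F+(C_A-\gamma)y+\gamma y\bar y\big)\big]\,G(\xi),\qquad G(0)=A_0 .\label{A}
\end{equation}
We now show, by induction on the loop order in both soft limits together, that
\begin{equation}
G(\xi)=S+\Phi(\xi)\,R .\label{G}
\end{equation}

Let $h$ be the $y^0$ part of the amplitude. From Eq.~\eqref{A},
\begin{equation}
h\simeq e^{-2xC_F}G\big(x(1-\bar y)\big),\qquad
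A\big|_{y^1\bar y^0}\simeq-x\,e^{-2xC_F}\big[(C_A-\gamma)G(x)+G'(x)\big].\label{lhs}
\end{equation}
The part linear in $y$ is proportional to $(-s_{1k})^{-\eps}$, so it is determined by its discontinuity in $s_{1k}$. A cut through $m$ particles carries at least $m-1$ powers of $y$. Only the two-particle cut therefore contributes, with $h$ on one side and the tree-level $qg\to qg$ amplitude on the other.

In the colour-triplet channel, this tree amplitude is proportional to
\[
\Big[\frac{C_A}{2\sin^2(\theta/2)}-C_F\Big]\cos^{\mp1}(\theta/2)
\]
for equal or opposite helicities. We parametrise the cut momenta by
\begin{align}
\lambda_1'&=c(\lambda_1-\tau\lambda_k),&\lambda_k'&=c(\lambda_k+\bar\tau\lambda_1),\nonumber\\
\lt_1'&=c(\lt_1-\bar\tau\lt_k),&\lt_k'&=c(\lt_k+\tau\lt_1),
\end{align}
with $c=\cos(\theta/2)=(1+\tau\bar\tau)^{-1/2}$ and $d\Omega/4\pi=c^4d^2\tau/\pi$. Then
\begin{equation}
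A\big|_{y^1}\simeq\frac a\eps\int\frac{d^2\tau}{\pi}\,(c^2|\tau|)^{-2\eps}\,c^{\nu}
\Big[\frac{C_A}{\tau\bar\tau}-(2C_F-C_A)\Big]h(\tau,\bar\tau),\label{cut}
\end{equation}
where $\nu=5$ for $A^+$ and $\nu=3$ for $A^-$. The normalisation is fixed by the singularity at $\tau=0$, which must give the $qg$ dipole $-xC_A$ in $U$.

To obtain the $\bar y^0$ part, we expand the integrand in the soft spinors at fixed $\tau$. Weight zero requires one more pole, and this can come only from the endpoints $\tau\to0$ and $\tau\to\infty$. There one cut parton is soft, so Eq.~\eqref{lhs} applies to $h$. Its $\bar y^j$ term supplies a factor $|\tau|^{-2j\eps}$ near $\tau=0$, and
\begin{equation}
\int_0d|\tau|^2\,|\tau|^{-2-2(j+1)\eps}\simeq-\frac1{(j+1)\eps}=-\frac1\eps\int_0^1d\bar y\,\bar y^j .
\end{equation}
This pole multiplies the coefficient of $1/(\tau\bar\tau)$ in the expanded integrand. That coefficient is the sum of the double residues near the endpoint, with $\tau$ and $\bar\tau$ treated as independent. The same holds at infinity, in the variables $w=1/\bar\tau$ and $\bar w=1/\tau$.

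The induction hypothesis tells us the poles of $h$. Where the cut gluon is soft, $h$ has a simple pole in $\la k'2\ra$ or $[k'2]$. Its residue is that of $e^{-2xC_F}S_g$ and has $j=0$. Where the cut quark is soft, $h$ has no pole. Omitting the common factor $-xe^{-2xC_F}$, we find three contributions.

\begin{enumerate}
\item In both limits, the residue at $\tau=\bar\tau=0$ gives $C_A\int_0^1d\bar y\,G(x(1-\bar y))$.

\item If the external gluon is soft, the pole of $h$ lies near $\tau=0$. For helicity $+$ and $\tau=0$ we have $c=1$ and $\lambda_1'=\lambda_1$. The residue is
\[
C_A\mathop{\rm Res}_{\bar\tau=-\la k2\ra/\la12\ra}\;\frac1{\bar\tau}\,
\frac{\la12\ra\,b(\lambda_1,\lambda_2)}{\la1k\ra\,(\la k2\ra+\bar\tau\la12\ra)}=-C_AS_g^+ .
\]
Exchanging $\tau$ and $\bar\tau$ gives $-C_AS_g^-$ for the other helicity.

\item If the external quark is soft, the pole of $h$ lies near $w=0$. After the little-group phases are extracted, $c^\nu d^2\tau$ becomes $(w^2/\bar w)\,d^2w$ for helicity $+$ and $d^2w/w$ for helicity $-$. Both are multiplied by a power of $1+w\bar w$, which equals one at the residue. The term of the kernel proportional to $w\bar w$ has no double residue. For helicity $+$ and $\bar w=0$ we have $\lambda_1'=-\lambda_k$ and $\lambda_k'=\lambda_1+w\lambda_k$. The residue is $-(2C_F-C_A)$ times
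\[
\mathop{\rm Res}_{w=-\la12\ra/\la k2\ra}\;
\frac{w^2\la k2\ra\,b(\lambda_k,\lambda_2)}{\la1k\ra\,(\la12\ra+w\la k2\ra)}=S_q^+ .
\]
For helicity $-$ and $w=0$ we have $\lt_1'=-\lt_k$ and $\lt_k'=\lt_1+\bar w\lt_k$. The same step gives $\bar b(\lt_k,\lt_2)/[k1]=S_q^-$.
\end{enumerate}

All other terms lack a pole in one of the two variables. Contributions 2 and 3 both equal $-\gamma S$. Comparison with Eq.~\eqref{lhs} therefore gives
\begin{equation}
G'(x)=(\gamma-C_A)\,G(x)+\frac{C_A}{x}\int_0^xG(x')\,dx'-\gamma S ,\label{ode}
\end{equation}
which determines each order of $G$ from the previous one. The constant $G=S$ is a solution. The Taylor coefficients of the homogeneous solution satisfy
\[
(n+1)\Phi_{n+1}=\Big[\gamma-C_A+\frac{C_A}{n+1}\Big]\Phi_n ,
\]
which is Eq.~\eqref{Phi}. With $G(0)=S+R$, this completes the induction and proves Eq.~\eqref{G}.

In particular, the part of the amplitude in which all loops are hard is
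\begin{equation}
A^{\rm hard}\simeq e^{-2xC_F}\big[S+\Phi(x)R\big].\label{hard}
\end{equation}
At each order it is rational in the soft spinors, so it continues directly to an outgoing soft parton.

\subsection{Cross sections}

Let $L=\ln N$ and $\delta\Delta=\Delta-r\Delta^\DY$, and consider
\begin{equation}
E_{ij}=W_{ij}-rW_{ij}^\DY=\delta\Delta_{kl}Z_{ki}Z_{lj},\qquad
V_{ij}=\exp\big[2x(C_i+C_j)(N^{2\eps}-1)\big].
\end{equation}
The purely virtual terms cancel in $E$ by the definition of $r$. The one exception is the loop-induced $gg$ channel for neutral pairs. Its virtual term has weight at most $-4$ and can be subtracted without affecting what follows. By (i), the $a^n$ term of $E_{ij}/V_{ij}$ is then $N^{2\eps}$ times a polynomial in $N^\eps$ of degree at most $2n-2$.

Suppose that below order $a^n$ all $\delta\Delta_{kl}$ have weight at most $-2$. By (iii), the terms of $E_{ij}/V_{ij}$ of weight $-2$ or more come from
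\begin{equation}
\delta\Delta_{ij}\,\exp\big[-2x(C_i+C_j)(N^{2\eps}-1-2\eps L)\big],\label{fin}
\end{equation}
because mixing between channels lowers the weight. Expression \eqref{fin} has no poles. The polynomial cannot vanish at $N^\eps=1$ to an order above $2n-2$, so the weight is at most $-2$ at order $a^n$ as well. At weight $-2$ the polynomial is a multiple of $(1-N^\eps)^{2n-2}$.

There is thus a power series $F_{ij}$ such that
\begin{equation}
E_{ij}/V_{ij}\simeq aN^{2\eps}F_{ij}\big(x(1-N^\eps)^2\big).
\end{equation}
Taking $\eps\to0$, and separately reading off the coefficient of $N^{2\eps}$, we obtain
\begin{equation}
\delta\Delta_{ij}\simeq a\,e^{4a(C_i+C_j)L^2}F_{ij}(aL^2),\qquad
aF_{ij}(x)\simeq e^{2x(C_i+C_j)}E_{ij}\big|_{m=2}.\label{F}
\end{equation}

It remains to integrate the squared hard amplitudes over the phase space of one parton. Hard loops are Taylor series in the soft momentum. The collinear poles of $A^{\rm hard}$ therefore come only from tree-level emission off external legs, and their residues contain the full virtual Born amplitude.

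It follows that the collinear and soft singularities cancel between the two terms of $E|_{m=2}$, at every weight and in $d$ dimensions. The loop-induced $gg$ amplitude again contributes only below weight $-2$. Neither the phase-space integral nor the Mellin transform then produces a pole, and we may insert Eq.~\eqref{hard}:
\begin{equation}
E_{ij}\big|_{m=2}\simeq a\,e^{-4xC_F}\big[\delta_0(N)+\delta_1(N)\Phi(x)+\delta_2(N)\Phi(x)^2\big].
\end{equation}
Here $\delta_i(N)$ is the large-$N$ series of the Mellin moments of Eq.~\eqref{delta}. At the highest logarithm, $L^2$ corresponds to $\ell^2$ at each power, so Eq.~\eqref{F} becomes Eq.~\eqref{main}.

Channels without a single-emission tree amplitude have $F_{ij}=0$. If $f(0)=0$, the weight $f$ itself removes the virtual term and the collinear singularities, and the argument applies directly to $W_{ij}$.

\section{Analytical results}

We now evaluate the coefficients for gaugino pairs. After a Fierz transformation, the Born amplitude is
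\begin{equation}
B=X_t\la13\ra[42]+X_u\la14\ra[32],\qquad X_t=e_t+\frac{g_t}{D_t},\quad X_u=e_u+\frac{g_u}{D_u},
\end{equation}
where $3$ and $4$ denote massive spinors. The $s$-channel terms $e_{t,u}$ depend only on $M$, and $g_{t,u}$ are products of squark couplings. We use
\[
D_t=t-\tilde m_t^2,\qquad t_i=m_i^2-t,\qquad K=tu-m_3^2m_4^2=\la1|p_3|2]\la2|p_3|1],
\]
and likewise $D_u$ and $u_i$, with $\tilde m_{t,u}$ the squark masses. With $\la a|j|b]=\la a3\ra[4b]$, the gaugino spin sum is
\begin{equation}
\sum\la a|j|b]\,B^*=X_t^*\la a|p_3|1]\la2|p_4|b]+X_u^*\,m_3m_4\la a2\ra[b1].\label{spin}
\end{equation}
This also fixes the phase convention for $X_u$. Below, $t\leftrightarrow u$ includes $3\leftrightarrow4$.

\paragraph{Tree-level remainders.}
With reference spinor $\lambda_1$, a positive-helicity gluon couples only to the antiquark and the squark. The $t$-channel graphs give
\begin{equation}
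A_0^+=\frac{g_t}{\la1k\ra D_1}\bigg[\frac{\la12\ra\la1|j|2]+\la1k\ra\la1|j|k]}{\la k2\ra}
+\frac{\la1|j|2]\la1|p_3|k]}{D_2}\bigg],
\end{equation}
where $D_1=(p_1-p_3)^2-\tilde m_t^2$ and $D_2=(p_2-p_4)^2-\tilde m_t^2$. The amplitude $A_0^-$ follows from $1\leftrightarrow2$, $3\leftrightarrow4$ and $\la\,\ra\leftrightarrow[\,]$. Subtracting Eq.~\eqref{S} gives
\begin{align}
R_g^+&=-\frac{g_t\la1|p_3|k]\,\big(D_2\la1|j|k]+\la1|j|2]\la2|p_4|k]\big)}
{D_1D_2\,\big(\la12\ra D_2-\la1k\ra\la2|p_4|k]\big)},\label{Rg}\\
R_q^-&=\frac{g_t}{[2k]D_2}\bigg[\frac{\big([2k]\la k|j|2]+[21]\la1|j|2]\big)\la1|p_4|2]}
{[2k]D_2-[1k]\la1|p_4|2]}+\frac{\la1|j|2]\la k|p_4|2]}{D_1}\bigg].\label{Rq}
\end{align}
The $u$-channel terms follow from $t\leftrightarrow u$, and the $s$-channel graphs contribute to neither remainder. The soft-quark amplitude of helicity $+$ enters Eq.~\eqref{delta} only at order $(1-z)^2$.

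\paragraph{Quark--antiquark channel.}
In the pair rest frame the two beams are not back to back. Up to a process-independent factor, $b$ and $\bar b$ equal the Born amplitude with the shift $\lambda_2\to\lambda_2+\omega\lambda_1$, $\lt_1\to\lt_1-\omega\lt_2$, where $1+|\omega|^2=4E_1E_2/\hat s=1+\eta$. This shift changes only the squark propagators, by $\pm\omega\la1|p_3|2]$. Different powers of $\omega$ do not interfere after azimuthal integration. Hence $\rho_0/\rho_0^\DY=1+\kappa_0\eta+O(\eta^2)$, with
\begin{equation}
\kappa_0=\Av\bigg[K\bigg(\frac{|g_t|^2t_3t_4}{D_t^4}+\frac{|g_u|^2u_3u_4}{D_u^4}
-\frac{2m_3m_4M^2\,{\rm Re}(g_tg_u^*)}{D_t^2D_u^2}\bigg)\bigg].
\end{equation}

For $\rho_1$ we expand $\lt_k$ in the basis $\lt_1,\lt_2$ and average Eq.~\eqref{Rg} over the gluon azimuth. Relative to the eikonal factor, the leading term is
\[
-\frac{\eta\,g_t}{D_t^3}\Big\{\la1|j|2]\,\big[t_3(D_t+t_4)-K\big]+D_t\la1|p_3|2]\la1|j|1]\Big\}.
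\]
We add the other helicity and apply Eq.~\eqref{spin}. With $\Gamma_t=2t_3t_4+D_t(t_3+t_4)$, the result is $\rho_1/\rho_0^\DY=\kappa_1\eta$, where
\begin{equation}
\kappa_1=-{\rm Re}\,\Av\bigg[\frac{g_t}{D_t^3}\Big(X_t^*(t_3t_4-K)\Gamma_t
+X_u^*m_3m_4M^2(\Gamma_t-2K)\Big)+(t\leftrightarrow u)\bigg].
\end{equation}
Near threshold $M^2\rho_0^\DY\to2/\eta$, and $\delta_2$ is of order $(1-z)^3$. The first non-universal power is therefore
\begin{equation}
\delta\Delta_{q\bar q}\simeq4aC_F(1-z)\,e^{8aC_F\ell^2}
\Big[\kappa_0+\kappa_1I_0\big(2\sqrt{aC_A}\,\ell\big)\Big]\int_0^1dv\,f(\eta).\label{qq}
\end{equation}

\paragraph{Quark--gluon channel.}
Here $\delta_0$ and $\delta_2$ are of order $(1-z)^2$. The azimuthal average of $[k1]R_q^-$ has the leading term
\[
-\frac{s_{1k}}{\hat s}\,\frac{g_t}{D_t}\bigg[\frac{t_4\la k|j|2]}{D_t}
-\frac{\la2|j|2]\la k|p_4|2]}{\tilde m_t^2-m_3^2}\bigg].
\]
Applying Eq.~\eqref{spin}, with $k$ in the place of the Born quark, we find
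\begin{gather}
\delta\Delta_{g\bar q}\simeq4aT_F(1-z)\,\kappa_g\,e^{(2C_F+6C_A)a\ell^2}\,\Phi_q(a\ell^2)\int_0^1dv\,f(\eta),\label{gq}\\
\kappa_g={\rm Re}\,\Av\bigg[\frac{g_tt_4}{D_t}\bigg(\frac{X_t^*t_3t_4+X_u^*m_3m_4M^2}{D_t}
+\frac{X_t^*K}{\tilde m_t^2-m_3^2}\bigg)+(t\leftrightarrow u)\bigg].
\end{gather}
For SU(3), $\Phi_q(\xi)={}_1F_1(1/10;1;-10\xi/3)$. The last term of $\kappa_g$ is enhanced when a squark is close in mass to a gaugino.

\paragraph{Fixed-order predictions.}
For $f=1$, the highest NNLO and N$^3$LO terms of $\delta\Delta$ at order $1-z$ are
\begin{align}
\delta\Delta_{q\bar q}^{(2)}&=4C_F(1-z)\ell^2\big[8C_F(\kappa_0+\kappa_1)+C_A\kappa_1\big],\nonumber\\
\delta\Delta_{q\bar q}^{(3)}&=4C_F(1-z)\ell^4\big[32C_F^2(\kappa_0+\kappa_1)+(8C_FC_A+\tfrac14C_A^2)\kappa_1\big],\nonumber\\
\delta\Delta_{g\bar q}^{(2)}&=4T_F(1-z)\ell^2\,(4C_F+5C_A)\,\kappa_g,\nonumber\\
\delta\Delta_{g\bar q}^{(3)}&=4T_F(1-z)\ell^4\big(8C_F^2+\tfrac{39}2C_FC_A+\tfrac{51}4C_A^2\big)\kappa_g .
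\end{align}
The DY coefficient functions are known through N$^3$LO~\cite{N3LO}. Together with Eq.~\eqref{main}, they fix the two highest power-suppressed logarithms of gaugino-pair production through that order, at every power of $1-z$. No two-loop supersymmetric amplitude is needed.

When $\kappa_1\neq0$, the logarithm of the ratio $\Delta_{q\bar q}/\Delta_{q\bar q}^\DY$ in Mellin space contains $a^nL^{2n-2}/N^2$ at every order. The single-logarithmic behaviour conjectured for DY~\cite{MV} thus does not extend to squark exchange.

\paragraph{Comparison with known results.}
The homogeneous part of Eq.~\eqref{ode} uses only the colour dipoles and forward gluon exchange. It therefore also applies to a soft scalar in the three-point form factor of ${\rm Tr}\,\phi^3$ in planar ${\cal N}=4$ super Yang--Mills theory~\cite{BPTW,BDT}, where $S=0$. Let $u_1,u_2\to0$ be the two small normalised invariants, and set $X=aC_A\ln u_1\ln u_2$. Equation~\eqref{G} predicts $e^{-X}I_0(2\sqrt X)$ for the exponential of the remainder function.

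On the line $u_1=u_2$, the BDS-like normalisation of Ref.~\cite{BDT} adds a factor $e^{-X}$. The coefficient of $X^3$ in $e^{-2X}I_0(2\sqrt X)$ is
\begin{equation}
-\frac43+2-\frac12+\frac1{36}=\frac7{36}.
\end{equation}
This agrees with the explicit three-loop result in Eq.~(4.4) of Ref.~\cite{HLT}. Simple exponentiation would give $-1/6$.

For the soft quark, Kummer's transformation shows that $e^{-\gamma\xi}\Phi(\xi)$ is symmetric under $\gamma\leftrightarrow C_A$. This is required because the two energetic partons enter the contact term on the same footing, although our derivation singled out one of them. The exponent $2C_F+6C_A$ in Eq.~\eqref{gq} also appears in the known leading logarithms of the DY quark--gluon channel~\cite{LAV}.

Finally, we check the tree-level coefficients for massless gauginos and pure $t$-channel exchange. For a massless squark, Eq.~\eqref{Rg} vanishes by the Schouten identity, as expected for a maximally helicity-violating amplitude. For a heavy squark, our formulas give $\kappa_1=M^2/\tilde m_t^2$ and $\kappa_g=-M^2/(2\tilde m_t^2)$. Averaging Eq.~\eqref{Rg} without any soft approximation gives $\rho_1=(M^2+s_{12})/(M^2\tilde m_t^2)$ at this order. This reproduces both values, the second by crossing.

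\section{Conclusion}

We have resummed the leading logarithms that distinguish gaugino-pair production from the Drell--Yan process, at all orders and all powers of $1-z$. Equation~\eqref{main} covers the invariant-mass distribution and all moments of $p_T^2$, and needs only tree amplitudes as input. Radiation that resolves the squark is dressed by a Bessel or confluent hypergeometric function, which is absent from existing resummations for this process. Sections 2.2--2.4 use no property of the gauginos beyond the existence of a tree-level $q\bar q$ amplitude that is smooth in the production angle.

The new terms start at order $\alpha_s/N^2$, and we have not evaluated their effect on hadronic cross sections. The next tower, $\alpha_s^n\ln^{2n-3}(1-z)$, and the region $p_T\ll M(1-z)$ remain open.

\end{document}
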